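# Stuffle and duality do not give all relations among multiple q-zeta values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove Bachmann's conjecture that the stuffle product and duality generate all relations among multiple q-zeta values. An explicit counterexample occurs in weight 18, and no finite set of additional relations repairs the conjecture. We also disprove the spanning conjecture of Bachmann and van Ittersum for formal multiple Eisenstein series. The same mechanism shows that the standard relations among cyclotomic multiple zeta values are incomplete at every level $N\ge2$, which disproves a conjecture of Zhao. Finally, we answer a question of Tanaka on quasi-derivation relations in the negative.

## 1. Introduction

Tanaka [Ta] proved the quasi-derivation relations for multiple zeta values (MZVs) and compared several families of relations by computing their ranks in low weight. The question behind such tables is whether a given explicit family contains all relations.

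For motivic MZVs, the associator relations are now known to be complete, by Brown's theorem and OpenAI's proof of the Deligne–Drinfeld conjecture (see [Wi]). For Kawashima's relations and the extended double shuffle relations [IKZ] the question is open, and this paper does not settle it. We settle its two main counterparts, for q-analogues and for roots of unity. In both cases the expected answer is false.

### 1.1 Multiple q-zeta values

For an index $\mathbf k=(k_1,\dots,k_r)$ with $k_1\ge1$ and all $k_i\ge0$, put
$$\zeta_q(\mathbf k)=\sum_{n_1>\dots>n_r>0}\ \prod_{i=1}^r\Big(\frac{q^{n_i}}{1-q^{n_i}}\Big)^{k_i},\qquad \zeta_q(\emptyset)=1 .$$
These series span the $\mathbb Q$-algebra $\mathcal Z_q$ of multiple q-zeta values [BK]. The *weight* of $\mathbf k$ is the sum of its entries plus the number of zero entries. The series multiply by the stuffle product and satisfy the duality
$$\zeta_q(k_1+1,\{0\}^{m_1},\dots,k_r+1,\{0\}^{m_r})=\zeta_q(m_r+1,\{0\}^{k_r},\dots,m_1+1,\{0\}^{k_1}).$$

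Let $\mathcal F$ be the stuffle algebra of indices modulo the ideal generated by duality. Define $\mathcal G$ in the same way, except that the product may merge two entries only when both are nonzero. Then $\mathcal G$ is graded by weight. It is Burmester's presentation [Bu] of the algebra of formal multiple Eisenstein series [BI].

Write $\mathcal Z_q^\circ,\mathcal F^\circ,\mathcal G^\circ$ for the spans of the indices without zero entries. In the notation of [BI], $\mathcal G^\circ$ is the span of the single-indexed series.

**Conjecture 1** (Bachmann; see [Br, Conjecture 1], [BI, §1.2]). The map $\mathcal F\to\mathcal Z_q$ is injective.

**Conjecture 2** (Bachmann, see [Br]; Bachmann–van Ittersum [BI, §2]). $\mathcal F=\mathcal F^\circ$ and $\mathcal G=\mathcal G^\circ$.

Conjecture 1 is the q-analogue of the double shuffle conjecture and rests on computations in low weight. Special cases of Conjecture 2 are known; see [Br] and the references in [BI, §2]. The version of Conjecture 2 for actual q-series, conjectured in [Ba, BK], was recently proved.

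**Theorem** (Hirose–Maesaka–Watanabe [HMW]). $\mathcal Z_q=\mathcal Z_q^\circ$.

For odd $k\ge5$, consider the following index of weight $2k+8$:
$$w_k=(k+2,\,1,\,0,\,1,\,\{0\}^{k+1},\,2).$$

**Theorem A.** *Conjectures 1 and 2 are false. More precisely:*

1. *The class of $w_k$ lies neither in $\mathcal F^\circ$ nor in $\mathcal G^\circ$. The spaces $\mathcal G$ and $\mathcal G^\circ$ differ in every weight $n\ge18$.*
2. *The kernel of $\mathcal F\to\mathcal Z_q$ is not a finitely generated ideal.*

For example, $\zeta_q(7,1,0,1,0,0,0,0,0,0,2)$ is a linear combination of values without zero entries, but no such identity follows from stuffle and duality. Part 1 is independent of [HMW]; part 2 uses it.

### 1.2 Roots of unity

The cyclotomic MZVs of level $N$ are the values
$$\mathrm{Li}_{k_1,\dots,k_r}(a_1,\dots,a_r)=\sum_{n_1>\dots>n_r>0}\prod_i a_i^{n_i}n_i^{-k_i},\qquad a_i\in\mu_N .$$
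A relation among them is *standard* if it lies in the ideal generated by the regularized double shuffle, regularized distribution and weight-one relations of level $N$ [Ra, Zh].

Non-standard relations were known at certain composite levels, such as $N=4$ [Zh]. For $N=2$, the computations of [BBV, §4] found the shuffle, stuffle and doubling relations insufficient from weight 11 on. Zhao [Zh] conjectured that the standard relations are complete for $N=3$, and his computations suggested the same for powers of primes $p\ge5$.

**Theorem B.** *At every level $N\ge2$ there are non-standard relations in infinitely many weights. For each odd $k\ge5$, the duality formula (8) below is non-standard for*

- *$\mathrm{Li}_{k+2,2,1}(\zeta,1,1)$, if $N\ge3$, where $\zeta=\exp(2\pi i/N_1)$ and $N_1\ge3$ is any prime power exactly dividing $N$;*
- *$\mathrm{Li}_{2,k+3,1}(-1,1,1)$, if $N=2$.*

The first examples have weight 10 for $N\ge3$ and weight 11 for $N=2$. The latter agrees with [BBV].

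### 1.3 Tanaka's question

Tanaka [Ta, §1] proved that the quasi-derivation and duality relations lie in the linear part of Kawashima's relations. He found that they span it up to weight 13, and left the general case open.

**Theorem C.** *In infinitely many weights, the quasi-derivation and duality relations do not span the linear part of Kawashima's relations.*

### 1.4 The idea

The double shuffle equations contain a correction term, which vanishes on commutators in the double shuffle Lie algebra. A commutator can therefore be transported to the q-setting or to level $N$ in more ways than a generator can. Brackets involving these extra copies satisfy all the formal relations but violate true ones. The first commutator has weight 8, which is why the examples occur so late.

## 2. The double shuffle Lie algebra

Let $V_N$ be the free associative algebra on $x$ and $e_a$ ($a\in\mu_N$), over $\mathbb Q$ or $\mathbb C$. The *weight* of a word is its length, and its *depth* is the number of letters $e_a$. We write $(v\,|\,w)$ for the coefficient of a word $w$ in $v$. The map $\operatorname{pr}$ deletes the words ending in $x$. The word $x^{k_1-1}e_{a_1}x^{k_2-1}e_{a_1a_2}\cdots$ corresponds to $\mathrm{Li}_{k_1,k_2,\dots}(a_1,a_2,\dots)$.

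In weight $n\ge2$, Racinet's space $\mathfrak{dmr}_0(N)$ consists of the Lie polynomials $\psi$ for which the coefficient functional of
$$\operatorname{pr}(\psi)+\tfrac{(-1)^{n-1}}n(\psi\,|\,x^{n-1}e_1)\,e_1^n$$
vanishes on all stuffle products of two nonempty indices. For $n=2$ one also requires $(\psi|xe_a)=-(\psi|xe_{1/a})$. We shall not need elements of weight one.

Let $t_a$ be the automorphism $x\mapsto x$, $e_b\mapsto e_{ab}$. Let $d_\psi$ be the derivation $x\mapsto0$, $e_a\mapsto[e_a,t_a\psi]$. Put
$$s_\psi(v)=\psi v+d_\psi(v),\qquad \{\psi,\chi\}=s_\psi(\chi)-s_\chi(\psi).$$

For $d\mid N$ there are two algebra maps $V_N\to V_{N/d}$:

- $\mathrm{res}_d$ kills $e_a$ for $a\notin\mu_{N/d}$ and fixes the other letters;
- $\mathrm{tr}_d$ multiplies $x$ by $d$ and sends $e_a$ to $e_{a^d}$.

Both preserve the bracket, as one checks on generators. In weight at least 2, the subspace $\mathfrak{dmrd}_0(N)$ is defined by $\mathrm{res}_d\psi=\mathrm{tr}_d\psi$ for all $d\mid N$.

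For $N=1$ write $e=e_1$ and $V=V_1$. Then
$$s_\psi(v)=D_\psi(v)+v\psi,$$
where $D_\psi$ is the derivation $x\mapsto[\psi,x]$, $e\mapsto0$. In particular $s_\psi(vx)=s_\psi(v)x$. The subalgebra $W=\mathbb Q\oplus Ve$ is free on $b_n=x^{n-1}e$ ($n\ge1$). The coproduct dual to the stuffle product is the algebra map given by
$$\Delta b_n=b_n\otimes1+1\otimes b_n+\sum_{i+j=n,\ i,j\ge1}b_i\otimes b_j. \tag{1}$$

A *coderivation* is a linear map $f$ with $\Delta f=(f\otimes1+1\otimes f)\Delta$. Multiplication by a primitive element is a coderivation, and so is a commutator of coderivations. For a derivation, the condition can be checked on generators.

We use three results of Racinet [Ra].

**(R1)** $\mathfrak{dmr}_0(N)$ is closed under the bracket.

**(R2)** If $\psi\in\mathfrak{dmr}_0(1)$ has no term of depth one, then $w\mapsto D_\psi(w)+w\operatorname{pr}(\psi)$ is a coderivation of $W$ ([Ra, §4]; see also [EF]). Since $\operatorname{pr}(\psi)$ is primitive, $D_\psi|_W$ is a coderivation too.

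**(R3)** For every $N$ and every odd $k\ge3$ there is $\sigma_k^{(N)}\in\mathfrak{dmrd}_0(N)$ of weight $k$ with $(\sigma_k^{(N)}|x^{k-1}e_1)=1$.

The last statement follows from Racinet's torsor theorem. One compares the generating series of level $N$ values with its complex conjugate, multiplied by $(-1)^n$ in weight $n$. Their coefficients of $x^{k-1}e_1$ differ by $2\zeta(k)$.

For any choice of $\sigma_k=\sigma_k^{(1)}$, and odd $k\ge5$, put
$$\psi_k=\{\sigma_k,\sigma_3\}\in\mathfrak{dmr}_0(1).$$
It has weight $k+3$. Each of its words contains $x$ and has depth at least two.

The depth-one part of $\sigma_k$ is $\mathrm{ad}_x^{k-1}e$. Encode $x^iex^je$ as $X_1^iX_2^j$. The depth-two part of $\operatorname{pr}(\psi_k)$ is then
$$(X_1-X_2)^{k-1}(X_2^2-X_1^2)+X_1^2X_2^{k-1}-(X_1-X_2)^2(X_2^{k-1}-X_1^{k-1})-X_1^{k-1}X_2^2 .$$
Hence
$$(\psi_k|x^{k+1}ee)=0,\qquad(\psi_k|x^kexe)=k-3,\qquad(\psi_k|xex^ke)=-(k-3). \tag{2}$$

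## 3. Derivations of $\mathcal G$ that vanish on $\mathcal G^\circ$

### 3.1 A three-letter model

Let $\tau$ be the anti-automorphism of $\mathbb Q\langle x,e,y\rangle$ that fixes $e$ and exchanges $x$ and $y$. Write $\bar v=\tau(v)$, put $b_0=y$, and consider the subalgebras
$$\mathcal W=\mathbb Q\langle b_0,b_1,b_2,\dots\rangle,\qquad \mathcal W'=\tau\mathcal W=\mathbb Q\langle x,e,ey,ey^2,\dots\rangle,\qquad \mathcal M=\mathcal W\cap\mathcal W'.$$
A basis of $\mathcal M$ is given by the *normal words*
$$x^{k_1}ey^{m_1}\,x^{k_2}ey^{m_2}\cdots x^{k_r}ey^{m_r}\qquad(r,k_i,m_i\ge0).$$
We identify this word with the index $(k_1+1,\{0\}^{m_1},\dots,k_r+1,\{0\}^{m_r})$. Then weight is length, duality is $\tau$, and
$$w_k=x^{k+1}e\cdot eyey^{k+1}\cdot xe .$$
Extend $\operatorname{pr}$ to the projection that deletes all non-normal words. It commutes with $\tau$, and
$$\mathcal W=\mathcal M\oplus y\mathcal W,\qquad\mathcal W'=\mathcal M\oplus\mathcal W'x .$$

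Extend (1) to $\mathcal W$ by declaring $y$ primitive. Then $y\mathcal W$ is a coideal, so $\Delta$ induces a coproduct on $\mathcal M=\mathcal W/y\mathcal W$. Its graded dual is the product of indices used to define $\mathcal G$.

Similarly, $\Delta'=(\tau\otimes\tau)\Delta\tau$ makes $\mathcal W'$ a bialgebra in which $x$ and $e$ are primitive. It induces a second coproduct on $\mathcal M=\mathcal W'/\mathcal W'x$.

Let $J\subset\mathcal M$ be the span of the normal words containing $y$. Suppose that $\Xi$ is a homogeneous $\Delta$-coderivation of $\mathcal M$, commutes with $\tau$, and has image in $J$. Its transpose is a derivation that preserves the duality ideal and kills all indices without zeros. It therefore induces a derivation of $\mathcal G$ vanishing on $\mathcal G^\circ$. We now construct such a $\Xi$.

### 3.2 Two commuting coderivations

Fix $\psi=\psi_k$ and put $\varphi=\operatorname{pr}(\psi)$. Extend $D=D_\psi$ to $\mathbb Q\langle x,e,y\rangle$ by $Dy=0$, and put $\bar D=\tau D\tau$. Both derivations preserve $\mathcal W$ and $\mathcal W'$, hence also $\mathcal M$. Define operators on $\mathcal M$ by
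$$L(w)=Dw+w\varphi,\qquad R(w)=\tau L\tau(w)=\bar Dw+\bar\varphi w .$$

**Lemma 1.** *$L$ and $R$ are commuting $\Delta$-coderivations of $\mathcal M$. Moreover $L(J)\subset J$ and $R(\mathcal M)\subset J$.*

*Proof.* By (R2) and $Dy=0$, the derivation $D$ is a coderivation of $\mathcal W$. Since $\varphi$ is primitive, $w\mapsto Dw+w\varphi$ is a coderivation of $\mathcal W$. It preserves $y\mathcal W$, so $L$ is a $\Delta$-coderivation.

The elements $\psi$ and $[\psi,x]$ are Lie polynomials in $x,e$, so they are $\Delta'$-primitive. Also $D$ kills every generator $ey^m$ of $\mathcal W'$. Hence $L'(w)=Dw+w\psi$ is a coderivation of $\mathcal W'$. It satisfies $L'(wx)=L'(w)x$ and induces $L$ on $\mathcal W'/\mathcal W'x$. Thus $L$ is a $\Delta'$-coderivation, which means that $R$ is a $\Delta$-coderivation.

The derivation $D$ kills $\mathbb Q\langle e,y\rangle$, which contains $\bar Dy$ and $\bar\varphi$. Likewise $\bar D$ kills $Dx$ and $\varphi$. This gives $LR=RL$.

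The inclusion $L(J)\subset J$ is clear. Finally, every word of $\bar Dy$ and of $\bar\varphi$ contains $y$, so $R(\mathcal M)\subset J$. ∎

### 3.3 A coderivation of weight two

The next operator is a form of the derivation $\delta$ of Bachmann and van Ittersum [BI]. We prove the properties we need directly. Put
$$A=xey-\tfrac12e[e,y]-\tfrac12[x,e]e-\tfrac14e^3,\qquad B=-yx-\tfrac12[e,y]-\tfrac12[x,e]+\tfrac14e^2 .$$
For a normal word $w=g_1\cdots g_r$ with $g_i=x^{k_i}ey^{m_i}$, define
$$\delta w=\operatorname{pr}\Big(\sum_{i=1}^r g_1\cdots g_{i-1}\,x^{k_i}Ay^{m_i}\,g_{i+1}\cdots g_r+\sum_{i=0}^rg_1\cdots g_i\,B\,g_{i+1}\cdots g_r\Big).$$
Every word of $\delta w$ is obtained by inserting two letters into $w$, including at most one $x$ and at most one $y$. In particular $\delta(J)\subset J$.

**Lemma 2.** *$\delta$ is a $\Delta$-coderivation of $\mathcal M$ and commutes with $\tau$.*

*Proof.* The second assertion follows from $\bar A=A$ and $\bar B=B$.

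For the first, use the primitive elements
$$\alpha=b_0-\tfrac12b_1,\qquad\beta=b_2-\tfrac12b_1^2,\qquad c=[b_1,b_0].$$
Let $d$ be the derivation of $\mathcal W$ with $db_0=0$ and $db_n=x^{n-1}A+Bb_n$ for $n\ge1$. Expanding gives
$$db_n=[b_{n+1},\alpha]-\tfrac12(b_nc+cb_n)+\tfrac12[b_n,\beta].$$
The series $\mathcal T=1+\sum_{n\ge1}b_nt^n$ is group-like. Since $[b_1,\alpha]=c$, we obtain
$$d\mathcal T=t^{-1}[\mathcal T,\alpha]-\tfrac12(\mathcal Tc+c\mathcal T)+\tfrac12[\mathcal T,\beta].$$
The right side is a sum of left and right multiples of $\mathcal T$ by primitive elements. Hence $\Delta(d\mathcal T)=d\mathcal T\otimes\mathcal T+\mathcal T\otimes d\mathcal T$, and $d$ is a coderivation.

Deleting from $B$ the words ending in $x$ leaves the primitive element $-\frac12(c+\beta)$. The coderivation $w\mapsto dw-\frac12w(c+\beta)$ therefore induces $\delta$ on $\mathcal W/y\mathcal W$. ∎

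### 3.4 The double commutator

**Proposition 3.** *For each odd $k\ge5$ there is a derivation $\partial_k$ of $\mathcal G$, of weight $-(2k+8)$, such that*
$$\partial_k(\mathcal G^\circ)=0,\qquad\partial_k(w_k)=-(k-3)^2 .$$

*Proof.* Put
$$\Xi=[R,[\delta,L]]=R\delta L+L\delta R-RL\delta-\delta LR .$$
This is a coderivation of weight $2k+8$. Conjugation by $\tau$ exchanges $L$ and $R$ and fixes $\delta$. Since $LR=RL$, it fixes $\Xi$. Every term of $\Xi$ contains $R$, and all three operators preserve $J$, so $\Xi(\mathcal M)\subset J$. By §3.1, the transpose of $\Xi$ induces a derivation $\partial_k$ that kills $\mathcal G^\circ$.

It remains to compute $\partial_k(w_k)=(\Xi(1)\,|\,w_k)$. We have
$$\Xi(1)=\bar D(\delta\varphi)+\bar\varphi\,\delta\varphi+D(\delta\bar\varphi)+(\delta\bar\varphi)\varphi-RL(\delta1)-\delta(\bar\varphi\varphi).$$
The word $w_k$ has at least two letters $x$ before its first $y$, and it has an $x$ after a $y$. This excludes all terms except the first:

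- In $\bar\varphi\,\delta\varphi$, $(\delta\bar\varphi)\varphi$ and $\delta(\bar\varphi\varphi)$, at most one $x$ precedes the first $y$.
- A word of $\delta\bar\varphi$ contains at most one $x$. So in $D(\delta\bar\varphi)$ no $y$ lies between two letters $x$.
- We have $\delta1=-\frac12ey-\frac12xe+\frac14e^2$. So in $RL(\delta1)$ no $x$ precedes a $y$.

A word of $\delta\varphi$ contains at most one $y$. The derivation $\bar D$ replaces it by $\tau[\psi,x]$, whose words have length $k+4$ and contain no $x$. The only such factor of $w_k$ that contains all its letters $y$ is $eyey^{k+1}$. Therefore
$$(\Xi(1)|w_k)=(\delta\varphi\,|\,x^{k+1}eyxe)\cdot([\psi,x]\,|\,x^{k+1}exe).$$
By (2), the second factor is $-(k-3)$. Every word of $\varphi$ contains at least two letters $e$, so only the terms $xey$ of $A$ and $-yx$ of $B$ contribute to the first factor. It equals
$$(\psi|x^kexe)-(\psi|x^{k+1}ee)=k-3 .\qquad∎$$

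## 4. From $\mathcal G$ to $\mathcal F$

We now work over $\mathbb C$ and complete all algebras with respect to weight. Put $\mu=2\pi i$.

**Proposition 4.** *There is an algebra isomorphism $\mathcal G\otimes\mathbb C\to\mathcal F\otimes\mathbb C$ that maps $\mathcal G^\circ\otimes\mathbb C$ onto $\mathcal F^\circ\otimes\mathbb C$. It sends each index $w$ of weight $n$ to $\mu^nw$ plus a combination of indices of lower weight.*

The construction is modelled on the Fourier expansion of multiple Eisenstein series; compare [BB]. The lemma below is a form of the reduction of multitangent functions, due to Écalle and Bouillot [Bo].

Let $\Phi\in\widehat V$ and $\Phi_*\in\widehat W$ be the generating series of shuffle- and stuffle-regularized MZVs, with vanishing terms of weight one. Then $\log\Phi$ is a Lie series and $\Phi_*$ is $\Delta$-group-like. The regularization theorem [IKZ, Ra] says that
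$$\Phi_*=\operatorname{pr}(G),\qquad\text{where}\quad G=\Gamma\Phi,\quad\Gamma=\exp\sum_{n\ge2}\frac{(-1)^{n-1}}n\zeta(n)e^n. \tag{3}$$
Here $e$ is always the letter, and exponentials are written $\exp$. Put
$$X=G\exp(\mu x)G^{-1},\qquad\epsilon=1-\exp(-\mu e).$$

**Lemma 5.** *For every complex number $U\ne0,1$, the element $1+(U-X)^{-1}X\epsilon$ of $\widehat W$ is group-like.*

*Proof.* All limits and estimates are taken coefficient by coefficient. The series $T(u)=1+(u-x)^{-1}e=1+\sum_{n\ge1} b_nu^{-n}$ is group-like. Let $\ell_m=1+\frac12+\dots+\frac1m$, and set
$$P_+(u)=\lim_{m\to\infty}\exp(-\ell_me)\,T(u+m)\cdots T(u+1),$$
$$P_-(u)=\lim_{m\to\infty}T(u-1)\cdots T(u-m)\exp(\ell_me).$$
Successive quotients are $1+O(m^{-3/2})$, so the limits exist locally uniformly away from the poles. Both are holomorphic at $0$. The product $P=P_+TP_-$ is group-like, has period 1, and has poles only at the integers.

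*Behaviour at infinity.* For $|\operatorname{Im}u|\ge2$ put
$$c_n=\lim_{m\to\infty}\Big(\ell_m+\sum_{j=-m}^n\frac1{u+j}\Big).$$
Up to Euler's constant this is the digamma function at $-u-n$, so $c_n=O(\log|u+n|)$. Telescoping gives
$$P(u)=\exp(\pi\cot(\pi u)\,e)\prod_{n\in\mathbb Z}\exp(-c_ne)\,T(u+n)\exp(c_{n-1}e),$$
with $n$ decreasing from left to right. Since $c_n-c_{n-1}=1/(u+n)$, each factor is $1+O(|u+n|^{-3/2})$. Hence $P(u)\to\exp(\mp\pi ie)$ as $\operatorname{Im}u\to\pm\infty$, uniformly in $\operatorname{Re}u$.

*The pole at zero.* Write $P_+=\sum A_iu^i$ and $P_-=\sum B_ju^j$. Put $G_0=\sum A_ix^i$ and $C=\sum x^jeB_j$. For $m\ge0$, the coefficient of $u^{-m-1}$ in $P$ is $G_0x^mC$.

We claim that $G_0=G$. Let $\partial$ be the derivation $x\mapsto1$, $e\mapsto0$. From $\partial T=-dT/du$ we get $\partial A_i=-(i+1)A_{i+1}$, and so $\partial G_0=0$. Also $\partial G=0$, because $\partial$ kills $e$ and all Lie polynomials of weight at least two.

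The series $A_0$ is group-like, has the MZVs as its convergent coefficients, and has no term of weight one. Thus $\operatorname{pr}(G_0)=A_0=\Phi_*=\operatorname{pr}(G)$. Finally, $\partial$ is injective on $Vx$, as one sees by looking at the words with the shortest terminal power of $x$. This proves the claim.

*Conclusion.* Put $x'=GxG^{-1}$. The function $P(u)-\pi\cot(\pi(u-x'))\,GC$ is entire, periodic and bounded, hence constant. The two limits at infinity determine both the constant and $GC$, and give
$$P(u)=\cos(\pi e)+\cot(\pi(u-x'))\sin(\pi e).$$
With $U=\exp(\mu u)$, this reads $P(u)\exp(-\pi ie)=1+(U-X)^{-1}X\epsilon$. The left side is group-like. ∎

*Proof of Proposition 4.* The stuffle product defining $\mathcal F$ is dual to the coproduct $\Delta_q$ on $\mathcal W$ for which
$$\mathcal Y(t)=1+\sum_{n\ge0}b_nt^n=1+y+t(1-tx)^{-1}e$$
is group-like. This coproduct also descends to $\mathcal M=\mathcal W/y\mathcal W$.

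Since $e$ and $y$ are $\Delta$-primitive, both $\bar\Phi$ and $Y=\bar\Phi^{-1}\exp(\mu y)\bar\Phi$ are $\Delta$-group-like. Define a continuous algebra endomorphism $\gamma$ of $\mathbb C\langle\!\langle x,e,y\rangle\!\rangle$ by
$$\gamma(x)=X-1,\qquad\gamma(e)=X\epsilon Y,\qquad\gamma(y)=Y-1 .$$
It preserves $\widehat{\mathcal W}$. For $U=1+1/t$ we have
$$\gamma(\mathcal Y(t))=\big(1+(U-X)^{-1}X\epsilon\big)Y,$$
which is $\Delta$-group-like by Lemma 5. Comparing coefficients of $t$ shows that $\Delta\gamma=(\gamma\otimes\gamma)\Delta_q$ on $\widehat{\mathcal W}$.

Consequently $w\mapsto\bar\Phi\,\gamma(w)\,\Phi_*$ is a coalgebra map from $(\widehat{\mathcal W},\Delta_q)$ to $(\widehat{\mathcal W},\Delta)$. It preserves $y\widehat{\mathcal W}$, because $\bar\Phi\gamma(y)=(\exp(\mu y)-1)\bar\Phi$. By (3), the induced coalgebra map on $\widehat{\mathcal M}$ is
$$S(w)=\operatorname{pr}\big(\bar\Phi\,\gamma(w)\,G\big).$$

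To see that $S$ commutes with $\tau$, put $h=\Gamma^{1/2}$, $H=h\Phi$ and $\gamma_0(v)=h^{-1}\gamma(v)h$. Then
$$\gamma_0(1+x)=H\exp(\mu x)H^{-1},\qquad\gamma_0(1+y)=\bar H^{-1}\exp(\mu y)\bar H,$$
$$\gamma_0(e)=\gamma_0(1+x)\,\epsilon\,\gamma_0(1+y).$$
So $\gamma_0$ commutes with $\tau$, and hence so does $S(w)=\operatorname{pr}(\bar H\gamma_0(w)H)$.

For a normal word $w$ of weight $n$, the element $S(w)$ is $\mu^nw$ plus terms of higher weight. Every word of $\gamma(y)$ contains $y$, so $S$ preserves $\widehat J$. By triangularity, $S$ is bijective and $S(\widehat J)=\widehat J$. Its transpose induces the required isomorphism. ∎

### Proof of Theorem A

*Part 1.* Proposition 3 gives $w_k\notin\mathcal G^\circ$. Let $g\in\mathcal G^\circ$ be the class of the index $(1)$. The $\tau$-invariant group-like series $\exp(e)$ defines a character of $\mathcal G$ with $g\mapsto1$. Thus
$$\partial_5(w_5\,g^j)=-4g^j\ne0\qquad(j\ge0),$$
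and $\mathcal G\neq\mathcal G^\circ$ in every weight $n\ge18$.

Use Proposition 4 to transport $\partial_k$ to a derivation $\partial_k'$ of $\mathcal F\otimes\mathbb C$. It kills $\mathcal F^\circ$ and all indices of weight less than $2k+8$. It sends $w_k$ to a nonzero constant. Hence $w_k\notin\mathcal F^\circ$.

*Part 2.* Let $K$ be the kernel of $\mathcal F\to\mathcal Z_q$. Let $\nu$ be the character of $\mathcal F\otimes\mathbb C$ given by evaluation at $q=0$, so that $\nu(K)=0$. By the previous paragraph, the functionals $\nu\circ\partial'_k$ for $k=5,7,9,\dots$ are linearly independent.

Suppose that $K$ is generated by finitely many elements $r_i$. Then some nonzero linear combination $\lambda$ of these functionals kills every $r_i$. For $a\in\mathcal F$ we have
$$\lambda(ar_i)=\lambda(a)\nu(r_i)+\nu(a)\lambda(r_i)=0 .$$
So $\lambda$ kills both $K$ and $\mathcal F^\circ$. But $\mathcal F=\mathcal F^\circ+K$ by [HMW]. Thus $\lambda=0$, a contradiction. ∎

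## 5. Proof of Theorem B

We work over $\mathbb C$. The standard relations are polynomial equations in the coefficients of a generating series in $\widehat V_N$. If $\xi\in\mathfrak{dmrd}_0(N)$ is homogeneous of weight at least 3, then $1+\varepsilon\xi$ satisfies them over $\mathbb C[\varepsilon]/(\varepsilon^2)$. Indeed, the equations defining $\mathfrak{dmrd}_0(N)$ are their linearizations, and all coefficients of weight one vanish. So a linear relation on which some such $\xi$ is nonzero is non-standard.

### 5.1 Inflation

For $N=N_1N_2$, define an algebra map $\iota:V_{N_2}\to V_N$ by
$$x\mapsto x,\qquad e_c\mapsto\sum_{a^{N_1}=c}e_a .$$
If $\eta\in\mathfrak{dmr}_0(N_2)$ has no term of depth one, then
$$\iota\eta\in\mathfrak{dmr}_0(N). \tag{4}$$
Indeed, $\iota\eta$ is a Lie polynomial and there are no correction terms. Its coefficient functional is the pullback of that of $\eta$ along $a\mapsto a^{N_1}$, and this map respects the stuffle product.

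Now let $N_2=1$, so that $\iota\psi=\psi(x,\sum_ae_a)$. Let $\rho_a:V_N\to V$ fix $x$, send $e_a$ to $e$, and kill the other letters. For any Lie polynomial $\sigma\in V_N$,
$$\rho_a\{\sigma,\iota\psi\}=d_{\rho_1\sigma}(\psi)-D_\psi(\rho_a\sigma). \tag{5}$$
To see this, note that $t_b\iota\psi=\iota\psi$ for all $b$. Hence $\{\sigma,\iota\psi\}=d_\sigma(\iota\psi)-\widetilde D\sigma$, where $\widetilde D$ is the derivation $x\mapsto[\iota\psi,x]$, $e_b\mapsto0$. Now use $\rho_at_a=\rho_1$ and $\rho_a\iota=\mathrm{id}$.

### 5.2 Elements of weight two

Let $f:\mu_N\to\mathbb C$ satisfy $f(1/a)=-f(a)$. Put
$$g(a,b)=\tfrac12\big(f(a)-f(b)+f(a/b)\big),\qquad\sigma_f=\sum_af(a)[x,e_a]+\sum_{a,b}g(a,b)\,e_ae_b. \tag{6}$$
The function $g$ is antisymmetric, and $g(a,ab)+g(b,ab)+f(ab)=0$. These are the shuffle and stuffle equations in weight two, so $\sigma_f\in\mathfrak{dmr}_0(N)$. Directly from (6),
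$$\mathrm{res}_d\,\sigma_f=\sigma_{f|\mu_{N/d}},\qquad\mathrm{tr}_d\,\sigma_f=\sigma_{f'},\quad\text{where } f'(a)=d\sum_{b^d=a}f(b). \tag{7}$$

### 5.3 The relation to be tested

Let $I$ denote the iterated integral from 0 to 1, with $x=dt/t$ and $e_a=a\,dt/(1-at)$, the leftmost letter being outermost. Fix a root of unity $\zeta\neq1$. For a word $u_1\cdots u_n$ in $x,e_\zeta$ that ends in $e_\zeta$,
$$I(u_1\cdots u_n)=I(u_n^\dagger\cdots u_1^\dagger),\qquad x^\dagger=e_1-e_\zeta,\quad e_\zeta^\dagger=e_\zeta. \tag{8}$$
This is a case of the duality formula of [HIST]. It follows from the substitution $t\mapsto(1-t)/(1-\zeta t)$, which reverses the path up to homotopy and pulls each letter $u$ back to $-u^\dagger$.

The right side of (8) contains no $x$. It therefore suffices to find $\xi\in\mathfrak{dmrd}_0(N)$ that vanishes on all words in $e_1,e_\zeta$ but not on the given word in $x,e_\zeta$.

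### 5.4 Levels $N\ge3$

Write $N=N_1N_2$, where $N_1\ge3$ is a power of a prime $p$ and $p\nmid N_2$. Let $\zeta=\exp(2\pi i/N_1)$. Choose a primitive odd Dirichlet character $\chi$ modulo $N_1$; one exists for every prime power $N_1\ge3$. Put
$$f(a)=\sum_{j\in(\mathbb Z/N)^\times}\overline{\chi(j)}\,\mathrm{Li}_2(a^j).$$
Then $f(a^j)=\chi(j)f(a)$ for $j\in(\mathbb Z/N)^\times$. Hence $f$ is odd, and it vanishes on $\mu_{N/p}$ because $\chi$ is primitive. By the formula for Gauss sums, $f(\zeta)$ is a nonzero multiple of $L(2,\chi)$, so $f(\zeta)\neq0$. By (7) and the distribution relation for $\mathrm{Li}_2$, we have $\sigma_f\in\mathfrak{dmrd}_0(N)$.

Set
$$\eta=\{\sigma_k^{(N_2)},\sigma_3^{(N_2)}\}\in\mathfrak{dmrd}_0(N_2),\qquad\xi=\{\sigma_f,\iota\eta\}.$$
By (4) and (R1), $\xi\in\mathfrak{dmr}_0(N)$. We check the distribution equation for each $d\mid N$.

- If $p\mid d$, then $\mathrm{res}_d$ and $\mathrm{tr}_d$ both kill $\sigma_f$, so both kill $\xi$.
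- If $p\nmid d$, then $d\mid N_2$ and both maps commute with $\iota$. They agree on $\sigma_f$ and on $\iota\eta$, hence on $\xi$.

Thus $\xi\in\mathfrak{dmrd}_0(N)$.

The restriction of $\xi$ to level $N_1$ is $\{\sigma_{f|\mu_{N_1}},\iota\psi_k\}$, where $\psi_k$ is formed from the restrictions of $\sigma_k^{(N_2)}$ and $\sigma_3^{(N_2)}$ to level one. Every word of this bracket contains $x$. So $\xi$ vanishes on all words in $e_1,e_\zeta$.

On the other hand, $\rho_a\sigma_f=f(a)[x,e]$ and $f(1)=0$. So (5) gives $\rho_\zeta\xi=-f(\zeta)[[\psi_k,x],e]$. By (2),
$$(\xi\,|\,x^{k+1}e_\zeta xe_\zeta e_\zeta)=(k-3)f(\zeta)\ne0 .$$
This word represents $\mathrm{Li}_{k+2,2,1}(\zeta,1,1)$.

### 5.5 Level 2

Let $\sigma=\sigma_3^{(2)}$, and take $\sigma_3=\rho_1\sigma$. Put $\psi=\psi_k$ and $n=k+3$. On elements of weight $m$ we have $\mathrm{res}_2\,\iota=\mathrm{id}$ and $\mathrm{tr}_2\,\iota=2^m\,\mathrm{id}$. Hence
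$$\xi=(2^{n+3}-1)\{\sigma,\iota\psi\}-(2^n-1)\,\iota\{\sigma_3,\psi\}$$
lies in $\mathfrak{dmrd}_0(2)$. Each of its words contains $x$. By (5),
$$\rho_{-1}\xi=7\cdot2^n\,d_{\sigma_3}(\psi)-D_\psi(\sigma')$$
for some Lie polynomial $\sigma'$ of weight 3.

Consider the word $v=xex^{k+2}ee$. It has depth three, so only the parts of lowest depth contribute to its coefficient. With $\psi'=[\psi,x]$,
$$D_\psi(\mathrm{ad}_x^2e)=\psi'xe+x\psi'e-2\psi'ex-2xe\psi'+e\psi'x+ex\psi' .$$
The coefficient of $v$ here is $(\psi'|ex^{k+2}e)-2(\psi'|x^{k+2}ee)$. The first term vanishes because every word of $\psi'$ begins or ends with $x$. The second vanishes by (2).

In lowest depth, $d_{\sigma_3}$ replaces $e$ by $eexx-2exex+2xexe-xxee$. Therefore
$$(d_{\sigma_3}\psi\,|\,v)=-(\psi|xex^ke)=k-3 .$$
So $(\rho_{-1}\xi\,|\,v)\neq0$. The corresponding word represents $\mathrm{Li}_{2,k+3,1}(-1,1,1)$. ∎

## 6. Proof of Theorem C

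Tanaka's letter $y$ is our $e$. Let $\tau_0$ be the anti-automorphism of $V$ exchanging $x$ and $e$. Let $\phi$ be the automorphism $x\mapsto x+e$, $e\mapsto-e$. Give $W$ the stuffle product, with augmentation ideal $\mathfrak m=Ve$. The map $\kappa(w)=\tau_0(x\,\phi(w))$ is a linear bijection $\mathfrak m\to xVe$.

The antipode $\mathsf a$ of the stuffle Hopf algebra is an involutive algebra automorphism. By [Ho], $\mathsf a(ve)=-\theta(v)e$, where $\theta$ is the anti-automorphism $x\mapsto x$, $e\mapsto-x-e$. Since $\theta=\phi\tau_0\phi$, we have $\tau_0\kappa=-\kappa\mathsf a$. Under $\kappa$, the three families of relations take the following form.

- The linear part of Kawashima's relations is $\mathfrak m*\mathfrak m$.
- The duality relations are $(1+\mathsf a)\mathfrak m$.
- By Tanaka's Key Proposition [Ta, §2], the quasi-derivation relations are the sum of the spaces $w(n,c)*\mathfrak m$. Here $w(n,c)$ has weight $n$ and is a polynomial in $c$ of degree less than $n$.

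Let $\mathcal A$ be the quotient of $W$ by the ideal generated by all $w(n,c)$ and their antipodes. This ideal needs at most $2n$ generators in weight $n$. At a real point $0<t<1/2$, dividing by one element of weight $n$ multiplies the Hilbert series by at least $1-t^n$. Hence
$$\mathcal A(t)\ge\frac{1-t}{1-2t}\prod_{n\ge1}(1-t^n)^{2n}\ge\frac{C}{1-2t}\qquad(0<t<\tfrac12) \tag{9}$$
for a constant $C>0$.

Let $\mathcal A^-$ be the $(-1)$-eigenspace of $\mathsf a$ on $\mathcal A$. Since $\mathsf a=-1$ on $\mathfrak m/(\mathfrak m*\mathfrak m)$, this eigenspace generates $\mathcal A$. Thus $\mathcal A=\mathbb Q+\mathcal A^-+\mathcal A^-\mathcal A^-$. Moreover, $\mathcal A^-$ is a quotient of the space $\mathfrak m$ modulo the quasi-derivation and duality relations.

Suppose that these relations span $\mathfrak m*\mathfrak m$ in all large weights. Then for large $n$,
$$\dim\mathcal A^-_n\le\dim\big(\mathfrak m/(\mathfrak m*\mathfrak m)\big)_n\le 2^n/n,$$
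because $W$ is a polynomial algebra on Lyndon words [Ho]. It follows that
$$\mathcal A(t)\le1+\mathcal A^-(t)+\mathcal A^-(t)^2=O\big(\log^2(1-2t)\big)\qquad(t\to\tfrac12).$$
This contradicts (9). ∎

## References

- **[Ba]** H. Bachmann, *The algebra of bi-brackets and regularized multiple Eisenstein series*, J. Number Theory 200 (2019), 260–294.
- **[BB]** H. Bachmann, A. Burmester, *Combinatorial multiple Eisenstein series*, Res. Math. Sci. 10 (2023).
- **[BI]** H. Bachmann, J.-W. van Ittersum, *Formal multiple Eisenstein series and their derivations*, with an appendix by N. Matthes, arXiv:2312.04124.
- **[BK]** H. Bachmann, U. Kühn, *A dimension conjecture for q-analogues of multiple zeta values*, Springer Proc. Math. Stat. 314 (2020), 237–258.
- **[BBV]** J. Blümlein, D. Broadhurst, J. Vermaseren, *The Multiple Zeta Value Data Mine*, arXiv:0907.2557.
- **[Bo]** O. Bouillot, *The algebra of multitangent functions*, J. Algebra 410 (2014).
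- **[Br]** B. Brindle, *On the structure of multiple q-zeta values*, arXiv:2511.07302.
- **[Bu]** A. Burmester, *Balanced multiple q-zeta values*, Adv. Math. 439 (2024), 109487.
- **[EF]** B. Enriquez, H. Furusho, *A stabilizer interpretation of double shuffle Lie algebras*, Int. Math. Res. Not. (2018).
- **[HIST]** M. Hirose, K. Iwaki, N. Sato, K. Tasaka, *Duality/sum formulas for iterated integrals and their application to multiple zeta values*, J. Number Theory 195 (2019).
- **[HMW]** M. Hirose, T. Maesaka, T. Watanabe, *A unified proof of conjectures on the spaces of multiple q-zeta values*, arXiv:2605.28584.
- **[Ho]** M. Hoffman, *Quasi-shuffle products*, J. Algebraic Combin. 11 (2000), 49–68.
- **[IKZ]** K. Ihara, M. Kaneko, D. Zagier, *Derivation and double shuffle relations for multiple zeta values*, Compos. Math. 142 (2006), 307–338.
- **[Ra]** G. Racinet, *Doubles mélanges des polylogarithmes multiples aux racines de l'unité*, Publ. Math. IHÉS 95 (2002), 185–231.
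- **[Ta]** T. Tanaka, *On the quasi-derivation relation for multiple zeta values*, J. Number Theory 129 (2009).
- **[Wi]** T. Willwacher, *The Deligne–Drinfeld conjecture after OpenAI*, arXiv:2610.15592.
- **[Zh]** J. Zhao, *Standard relations of multiple polylogarithm values at roots of unity*, Doc. Math. 15 (2010), 1–34; arXiv:0707.1459.
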